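\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\begin{document}

\title{Higgs boson decays $h\to MZ$ in the TNMSSM:\\ the complete $h\gamma Z$ vertex and a sum rule for the signal strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give the complete one-loop $h\gamma Z$ vertex of the triplet extended NMSSM (TNMSSM) and apply it to $h\to MZ$ with $M=\rho,\omega,\phi,J/\psi,\Upsilon$. We prove a low-energy theorem for this vertex that holds for arbitrary mixing and has an explicit error bound. It leads to the sum rule
$\sqrt{\mu_{Z\gamma}}=(0.747+\Delta)\sqrt{\mu_{WW}}+0.253\sqrt{\mu_{\gamma\gamma}}$.
At leading order in each amplitude, $|\Delta|<0.028$ at every point of an explicit region with charginos above $800$ GeV. On a benchmark for which $\mu_{\rho Z}/\mu_{\Upsilon Z}$ was reported to exceed $1.08$, we find that it is at most $1.041$, and that all five $\mu_{MZ}$ lie within $3.1\%$ of $\mu_{ZZ}$.
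\end{abstract}
\maketitle

\section{Introduction}

The $h\gamma Z$ coupling first appears at one loop, so it is sensitive to new charged particles. The first ATLAS and CMS combination gave the signal strength $\mu_{Z\gamma}=2.2\pm0.7$ \cite{comb}, and CMS now finds $1.10^{+0.52}_{-0.61}$ \cite{CMS}. The same coupling enters the decays $h\to MZ$ into a vector meson through $\gamma^*\to M$ \cite{AKN}.

Hu, Zhang, Zhu and Chen \cite{Hu} studied these decays in the TNMSSM \cite{Agashe}. Along several lines in parameter space they obtained $\mu_{Z\gamma}=1.164$--$1.248$ and $\mu_{MZ}=1.07$--$1.26$. Their amplitude contains only loops with a single mass eigenstate, and it gives every charged Higgs boson the gauge couplings of a doublet. Recent studies of other models \cite{Sun,Reyes} are also numerical, as are the studies of the correlation between $Z\gamma$ and $\gamma\gamma$ in the MSSM and NMSSM \cite{Cao,Belanger}.

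Loops with two different masses are known in the MSSM \cite{DDHK}, in triplet models \cite{DHL} and in general form \cite{Azatov,Hue}, and they can be important \cite{Boto}. These formulas are written in the mass basis, where it is hard to see how large the sum can be. For $h\to\gamma\gamma$ the low-energy theorem \cite{LET} avoids this problem, because it needs only the determinant of the mass matrix \cite{CLW}. Its usual extension to $h\to Z\gamma$ \cite{KS} starts from the $\gamma Z$ self-energy, which does not contain the off-diagonal couplings \cite{He}.

In this work we complete the TNMSSM amplitude and obtain two results that, to our knowledge, are new. The first is a low-energy theorem for $h\to Z\gamma$ with off-diagonal couplings, with a remainder that is bounded for all mixing angles and mass splittings. The second is a sum rule among the signal strengths, whose error is bounded over a full-dimensional region of parameter space. We also correct the predictions of Ref.~\cite{Hu}.

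Section II fixes the notation. Section III contains the vertex, the theorem and the sum rule. The bounds are evaluated in Sec.~IV, and Sec.~V concludes. The appendices give the estimates of the form factors, the mass matrices and the loop calculation.

\section{The TNMSSM}

The model adds a singlet $S$ and triplets $T,\bar T$ of hypercharge $\pm1$ to the MSSM. With the $SU(2)$ products of Ref.~\cite{Agashe}, the Higgs superpotential is
\begin{equation}
W=S(\lambda H_u\!\cdot\! H_d+\Lambda_T\Tr\,\bar TT)+\frac{\kappa}{3}S^3-\chi_tH_u\!\cdot\!\bar TH_u-\chi_dH_d\!\cdot\! TH_d .
\end{equation}
Each coupling $c$ has a soft trilinear partner $T_c$. The signs match the mass matrices of Ref.~\cite{Hu}, and all parameters are real. The stop correction to $m_h$ is included as a term $\lambda_t(H_u^\dagger H_u)^2$ in the potential.

The neutral fields have expectation values $v_b/\sqrt2$, where $b=u,d,s,T,\bar T$. We write $\tan\beta=v_u/v_d$ and
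\begin{equation}
v_\Delta^2=v_T^2+v_{\bar T}^2,\quad v^2=v_u^2+v_d^2+2v_\Delta^2,\quad s_H^2=\frac{2v_\Delta^2}{v^2},\quad
\mu=\frac{\lambda v_s}{\sqrt2},\quad \mu_T=\frac{\Lambda_Tv_s}{\sqrt2}.
\end{equation}
The SM-like Higgs boson is a unit eigenvector $n$ of the CP-even mass matrix. A prime denotes the derivative $\sum_bn_b\,\partial/\partial v_b$ at fixed Lagrangian parameters. The tree-level couplings relative to the SM are
\begin{align}
\kappa_W&=\frac{v_un_u+v_dn_d+2v_Tn_T+2v_{\bar T}n_{\bar T}}{v},& \kappa_t&=\frac{vn_u}{v_u},\nonumber\\
\kappa_Z&=\frac{\kappa_W+2(v_Tn_T+v_{\bar T}n_{\bar T})/v}{1+s_H^2},& \kappa_b&=\frac{vn_d}{v_d}.
\end{align}
Let $\theta\le\pi/2$ be the angle between $n$ and $(v_u,v_d,0,v_T,v_{\bar T})$. Then
\begin{equation}
|n_s|\le\sin\theta,\qquad \kappa_W\ge\cos\theta-\frac{v_\Delta}{v}\sin\theta,\qquad
|\kappa_Z-\kappa_W|\le\frac{2v_\Delta}{v}\sin\theta+2s_H^2. \label{kap}
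\end{equation}

In the wino, higgsino, triplino basis, the singly charged fermions have the mass matrix and isospin
\begin{equation}
\cM=\begin{pmatrix}M_2&g_2v_u/\sqrt2&g_2v_T\\ g_2v_d/\sqrt2&\mu&-\chi_dv_d\\ g_2v_{\bar T}&-\chi_tv_u&\mu_T\end{pmatrix},
\qquad T_3=\mathrm{diag}(1,\tfrac12,0). \label{M}
\end{equation}
The doubly charged fermion has mass $|\mu_T|$ and $T_3=1$. We call the smallest of these four masses $m_\chi$.

Squared-mass matrices of scalars are denoted by $\cS$; those of the charged Higgs bosons are in Appendix~\ref{appB}. In the basis $(H_u^+,H_d^{-*},T^+,\bar T^{-*})$ one has $T_3=\mathrm{diag}(\frac12,\frac12,0,0)$, and the Goldstone direction is
\begin{equation}
w=\frac{g_2}{2}\,(v_u,\,-v_d,\,\sqrt2v_T,\,-\sqrt2v_{\bar T})=m_We_0 .
\end{equation}
The physical eigenvectors $e_1,e_2,e_3$ are orthogonal to $e_0$. Projected on their span, $T_3$ has eigenvalues $\frac12$, $0$ and $s_H^2/2$. We say that the charged Higgs bosons are \emph{heavier than} $(m_{(2)},m_{(3)})$ if $\cS\ge\mathrm{diag}(m_{(2)}^2,m_{(3)}^2,m_{(3)}^2)$ in this eigenbasis of $T_3$, and both doubly charged masses are at least $m_{(3)}$. Thus $m_{(2)}$ bounds the doublet-like mass from below, and $m_{(3)}$ the triplet-like masses.

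\section{Analytical formula}

We use the normalization of Ref.~\cite{AKN},
\begin{equation}
\mathcal L_{\rm eff}=\frac{\alpha\,h}{4\pi v}\Big(C_{\gamma\gamma}F_{\mu\nu}F^{\mu\nu}
+\frac{2C_{\gamma Z}}{s_Wc_W}F_{\mu\nu}Z^{\mu\nu}-\frac{2\tilde C_{\gamma Z}}{s_Wc_W}F_{\mu\nu}\tilde Z^{\mu\nu}\Big).
\end{equation}
Each amplitude is taken at its leading order: one loop for $\gamma\gamma$ and $\gamma Z$, and tree level for $WW$ and $ZZ$. For a given production mode, the cross section and the total width cancel in ratios of signal strengths.

\subsection{The complete one-loop vertex}

Let $G=T_3-Qs_W^2$. All loops can be written with two functions,
\begin{align}
A_{ij}&=\int_0^1\!dx\,du\,\frac{x}{D_{ij}},\qquad B_{ij}=\int_0^1\!dx\,du\,\frac{x(1-x)u}{D_{ij}},\qquad K_{ij}=A_{ij}-2B_{ij},\nonumber\\
D_{ij}&=xm_i^2+(1-x)m_j^2-x(1-x)\big[um_h^2+(1-u)m_Z^2\big].
\end{align}
Appendix~\ref{appC} shows that
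\begin{equation}
C_{\gamma Z}=\kappa_WC_W+\sum_f\kappa_fC_f+\sum_{\chi^\pm,\chi^{\pm\pm}}C^F+\sum_{H^\pm,H^{\pm\pm},\tilde f}C^S+C^{WH}, \label{full}
\end{equation}
where $C_W$ and $C_f$ are the SM loops. In the mass basis,
\begin{align}
C^F&=N_cQv\,\mathrm{Re}\sum_{ij}\cM'_{ij}\big(m_iG^L_{ji}K_{ij}+m_jG^R_{ji}K_{ji}\big),\label{CF}\\
C^S&=N_cQv\sum_{ij}\cS'_{ij}G_{ji}B_{ij},\label{CS}\\
C^{WH}&=\kappa_Wt_0\big[(m_h^2+2m_W^2)B_{WW}-4m_W^2A_{WW}\big]\nonumber\\
&\quad+\sum_{j=1}^3t_j\zeta_j\big[2(m_h^2+m_W^2-m_j^2)B_{Wj}-4m_W^2A_{Wj}\big].\label{CWH}
\end{align}
The derivatives are taken before rotating to the mass basis, and $G^{L,R}$ is $G$ after the left- or right-handed rotation. The sum in Eq.~(\ref{CS}) runs over physical states. The mixed couplings are $t_j=e_j^T(T_3-\frac12)e_0$ and $\zeta_j=v\,e_j^Tw'/m_W$. They obey
\begin{equation}
t_0=-\frac{s_H^2}{2},\qquad \sum_{j\ge1}t_j^2\le\frac{s_H^2}{4},\qquad \sum_{j\ge1}\zeta_j^2\le2\sin^2\theta . \label{tz}
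\end{equation}

Compared with Ref.~\cite{Hu}, Eq.~(\ref{full}) adds $C^{WH}$ and all terms with $i\ne j$. It also distinguishes the weights $QG=\frac12-s_W^2$, $-s_W^2$ and $2-4s_W^2$ of doublet, singly charged triplet and doubly charged scalars.

The coupling $C_{\gamma\gamma}$ follows from $G\to Q$, $m_Z\to0$ and $C^{WH}\to0$. Up to a conventional sign, $\tilde C_{\gamma Z}$ is Eq.~(\ref{CF}) with $\mathrm{Re}\to\mathrm{Im}$ and $K\to A$. It therefore vanishes exactly for real parameters.

\subsection{A low-energy theorem with mixing}

For $a\ge s_W^2$ define
\begin{equation}
\xi=a-s_W^2,\qquad C^{(a)}=C_{\gamma Z}-\xi\,C_{\gamma\gamma},\qquad G_a=T_3-aQ .
\end{equation}
The choice $a=s_W^2$ gives $C_{\gamma Z}$ itself. We use the norm $\|X\|^2=\Tr X^\dagger X$.

\medskip\noindent\textbf{Theorem.} \emph{Take $N$ complex scalars, or $N$ Dirac fermions with vector-like gauge couplings in the interaction basis. Let them have charge $Q$, an arbitrary complex mass matrix, and masses at least $m>m_h/2$. Put $\epsilon=m_h^2/(4m^2-m_h^2)$ and $\eta=\|G\|+\xi|Q|\sqrt N$. Their contribution to $C^{(a)}$ is}
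\begin{align}
\text{fermions:}\quad&\frac{N_cQv}{3}\,\mathrm{Re}\,\Tr\big[\{G_a,\cM'\}\cM^{-1}\big]+R_F,\label{LF}\\
\text{scalars:}\quad&\frac{N_cQv}{24}\,\Tr\big[\{G_a,\cS'\}\cS^{-1}\big]+R_S,\label{LS}
\end{align}
\emph{where}
\begin{align}
|R_F|&\le N_c|Q|\,v\|\cM'\|\Big(\frac{\|[T_3,\cM]\|}{10\,m^2}+\frac{\epsilon\eta}{m}\Big),\label{RF}\\
|R_S|&\le N_c|Q|\,v\|\cS'\|\Big(\frac{\|[T_3,\cS]\|}{139\,m^4}+\frac{\epsilon\eta}{12m^2}\Big).\label{RS}
\end{align}

\noindent\textit{Proof.} A superscript $0$ means $m_h=m_Z=0$ in $D_{ij}$. By Appendix~\ref{appA},
\[
m_i|K_{ij}-K^0_{ij}|\le\frac{\epsilon}{2m},\qquad |B_{ij}-B^0_{ij}|\le\frac{\epsilon}{12m^2},
\]
for both $\gamma Z$ and $\gamma\gamma$. By the Cauchy--Schwarz inequality, replacing $K,B$ by $K^0,B^0$ costs at most the terms proportional to $\epsilon$. After this replacement, $C^{(a)}$ is given by Eqs.~(\ref{CF}) and (\ref{CS}) with $G\to G_a$.

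Both expressions now have the form
\begin{equation}
\Sigma=\sum_{bc}H'_{bc}\,(G_a)_{cb}\,k(p_b,p_c),
\end{equation}
where $H$ is Hermitian with eigenvalues $p_b$, and $k$ is symmetric. For scalars $H=\cS$ and $k=B^0$, and the contribution is $N_cQv\Sigma$. For fermions take
\begin{equation}
H=\begin{pmatrix}0&\cM^\dagger\\ \cM&0\end{pmatrix},\qquad
k(p,q)=\int_0^1\!dx\,\frac{p\,x^2+q\,(1-x)^2}{xp^2+(1-x)q^2}. \label{kF}
\end{equation}
The eigenvalues are $\sigma m_i$ with $\sigma=\pm$. In the eigenbasis,
\[
H'_{i\sigma,j\tau}=\tfrac12(\sigma\cM'_{ij}+\tau\cM'^*_{ji}),\qquad G_{j\tau,i\sigma}=\tfrac12(G^L_{ji}+\sigma\tau G^R_{ji}).
\]
Summing over $\sigma$ and $\tau$ shows that the contribution is $N_cQv\Sigma/2$.

Set $f(p)=k(p,p)$ and define $r$ by
\begin{equation}
k(p,q)=\tfrac12\big[f(p)+f(q)\big]+(p-q)\,r(p,q). \label{split}
\end{equation}
Since $(p_b-p_c)(G_a)_{cb}=[T_3,H]_{cb}$, we have exactly
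\begin{equation}
\Sigma=\tfrac12\Tr\big[\{G_a,H'\}f(H)\big]+\sum_{bc}H'_{bc}\,[T_3,H]_{cb}\,r(p_b,p_c).
\end{equation}
The last sum is at most $\|H'\|\,\|[T_3,H]\|\sup|r|$ in modulus. This use of a divided difference is standard in operator theory \cite{BS}.

For fermions $f=2/(3p)$, and Appendix~\ref{appA} proves $|r|<1/(10m^2)$. Each of the two norms gains a factor $\sqrt2$ from the doubling, which cancels the factor $\frac12$. For scalars $f=1/(12p)$ and $|r|<1/(139m^4)$. This gives Eqs.~(\ref{LF})--(\ref{RS}). \hfill$\square$

\medskip
The traces need no diagonalization, and the commutators contain only the entries that break electroweak symmetry. If $G_a$ is proportional to the unit matrix, the determinant formula \cite{CLW} is recovered.

The constant $1/10$ cannot be lowered to $0.075$. To see this, take two states of different isospin and masses $m$ and $2m$, with $m\gg m_h$. Let them have a small symmetric mixing and a symmetric off-diagonal $\cM'$. The Cauchy--Schwarz step is then saturated, and Eq.~(\ref{rho}) gives $m^2|r|=0.0758$.

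\subsection{The sum rule}

We apply the theorem to Eq.~(\ref{M}). Put $d=\mathrm{diag}(0,\frac12-a,-a)$ and
\begin{equation}
Y=\tfrac12\{G_a,\cM'\}-\frac{n_s}{2v_s}\{d,\cM\}.
\end{equation}
Both $\mu$ and $\mu_T$ are proportional to $v_s$, so the diagonal of $Y$ vanishes. Also $\frac12\Tr[\{d,\cM\}\cM^{-1}]=\frac12-2a$. The doubly charged fermion adds $\frac43(1-2a)n_sv/v_s$. The trace terms of all charginos therefore sum to
\begin{equation}
\Big(\frac53-4a\Big)\frac{n_sv}{v_s}+\frac{2v}{3}\Tr(Y\cM^{-1}). \label{chi}
\end{equation}
Write $Y=[T_3,X]$, with $X_{bc}=Y_{bc}/(T_{3,b}-T_{3,c})$ for $b\neq c$ and $X_{bb}=0$. Then
\begin{equation}
\big|\Tr(Y\cM^{-1})\big|=\big|\Tr\big(X\cM^{-1}[T_3,\cM]\cM^{-1}\big)\big|\le\frac{\|X\|\,\|[T_3,\cM]\|}{m_\chi^2}. \label{X}
\end{equation}
Thus the only chargino term of first order in $v/m_\chi$ is the first term of Eq.~(\ref{chi}). It comes from the singlet component of $h$, an effect known in singlet extensions of the MSSM \cite{SHS}.

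We collect all other deviations from the SM in $E^{(a)}$:
\begin{equation}
C^{(a)}=\kappa_WC^{(a)}_{\rm SM}+\Big(\frac53-4a\Big)\frac{n_sv}{v_s}+E^{(a)}. \label{E}
\end{equation}
The singlet term vanishes at $a=5/12$. This number is $\sum QT_3/\sum Q^2$ for the charged higgsino and the two charged triplinos, so it does not depend on $\lambda$, $\Lambda_T$ or $n_s$.

The loops of SM particles give \cite{AKN,Djouadi}
\begin{align}
C_{\gamma Z}&\supset-2.53\,\kappa_W+0.135\,\kappa_t-0.002\,\kappa_b,& C^{\rm SM}_{\gamma Z}&=-2.395,\nonumber\\
C_{\gamma\gamma}&\supset-4.164\,\kappa_W+0.917\,\kappa_t-0.02\,\kappa_b,& C^{\rm SM}_{\gamma\gamma}&=-3.27. \label{SM}
\end{align}
The $\kappa_b$ terms include the $\tau$ loop. We drop the absorptive parts of the light-fermion loops, which change the rates by less than $10^{-3}$. Dividing Eq.~(\ref{E}) at $a=5/12$ by $\kappa_WC^{\rm SM}_{\gamma Z}$, with $s_W^2=0.23126$, gives the sum rule
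\begin{equation}
\boxed{\ \sqrt{\frac{\mu_{Z\gamma}}{\mu_{WW}}}=0.747+0.253\sqrt{\frac{\mu_{\gamma\gamma}}{\mu_{WW}}}+\Delta\ },\qquad
\Delta=\frac{E^{(5/12)}}{\kappa_WC^{\rm SM}_{\gamma Z}} . \label{SR}
\end{equation}
It holds whenever both couplings have their SM signs, which we check below.

\subsection{The width of $h\to MZ$}

With $r_i=m_i^2/m_h^2$ and $\tilde C_{\gamma Z}=0$, Ref.~\cite{AKN} gives
\begin{align}
\Gamma(h\to MZ)&\propto F_\parallel^2+\frac{8r_Mr_Z}{(1-r_Z-r_M)^2}F_\perp^2,\nonumber\\
F_\parallel&=\frac{\kappa_Zf_Mv_M}{1-r_M/r_Z}+C_{\gamma Z}\frac{\alpha}{4\pi}\frac{4r_Zf_MQ_M}{1-r_Z-r_M},\nonumber\\
F_\perp&=\frac{\kappa_Zf_Mv_M}{1-r_M/r_Z}+C_{\gamma Z}\frac{\alpha}{4\pi}\frac{(1-r_Z-r_M)f_MQ_M}{r_M}+F_{\rm direct}.
\end{align}
Here $f_M$ is the decay constant, and $Q_M$ and $v_M$ are the flavor-averaged photon and $Z$ couplings. As in that reference, $C_{\gamma Z}$ is evaluated for an on-shell photon. It follows that
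\begin{equation}
\frac{\mu_{MZ}}{\mu_{ZZ}}=c_0+c_1z+c_2z^2+\delta_M,\qquad z=\sqrt{\frac{\mu_{Z\gamma}}{\mu_{ZZ}}}. \label{MZ}
\end{equation}
The coefficients in Table~\ref{t2} follow from the numerical form factors in Eq.~(20) of Ref.~\cite{AKN}. The direct amplitude leaves $\delta_\Upsilon\simeq0.016(\kappa_b/\kappa_Z-1)$ and $\delta_{J/\psi}\simeq-0.006(\kappa_t/\kappa_Z-1)$. For the light mesons $\delta_M$ is negligible.

\section{Numerical analysis}

All numbers below are evaluations of the displayed formulas; no scan is involved. We take $v=246.2\GeV$, $m_h=125.25\GeV$, $m_W=80.385\GeV$ and $m_t=172.69\GeV$, and we consider two sets of parameters.

\emph{The region $\mathcal D$} consists of all points that satisfy the following conditions for some $L\ge1\TeV$.
\begin{enumerate}
\item $|\lambda|,|\Lambda_T|,|\kappa|,|\chi_t|,|\chi_d|\le1$, $\ 0\le\lambda_t\le0.15$ and $v_\Delta\le2\GeV$.
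\item $|v_s|,|T_\lambda|,|T_{\Lambda_T}|,|T_{\chi_t}|,|T_{\chi_d}|\le1.5L$.
\item $\sin\theta\le0.3$, $\ |\kappa_t-\kappa_W|\le0.1$ and $|\kappa_b-\kappa_W|\le0.3$.
\item $m_\chi\ge0.5\TeV$, and the charged Higgs bosons are heavier than $(L,2L)$.
\item The sfermions are flavor diagonal and heavier than $1.9\TeV$. Their left-right entries obey $\sum_fN_c|Q_f|X_f^2\le0.5\TeV^4$, where $X_f=\max(|\cS_{LR}|,v|\cS'_{LR}|)$.
\end{enumerate}
No separate condition is placed on $M_2$, $\tan\beta$, $v_T/v_{\bar T}$, $T_\kappa$ or any sign. For comparison with the last condition, $A_t=1.5\TeV$ contributes about $0.13\TeV^4$.

\emph{The benchmark $\mathcal B$} is that of Fig.~6 of Ref.~\cite{Hu}. It has
\[
\lambda=0.95,\quad \kappa=0.9,\quad \Lambda_T=0.8,\quad \chi_t=0.4,\quad \chi_d=0.7,\quad \tan\beta=8,\quad v_T/v_{\bar T}=10,
\]
and $v_\Delta=2\GeV$. The sfermion soft masses are $2\TeV$, and in TeV
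\[
M_2=T_{\Lambda_T}=1.5,\quad \mu=1,\quad T_\kappa=-T_\lambda=0.7,\quad T_{\chi_t}=-0.8,\quad |T_{\chi_d}|\le1,\quad 1\le A_t\le1.5.
\]
By Appendix~\ref{appB}, it has $m_\chi\ge0.8\TeV$ and $\sin\theta\le0.08$, and its charged Higgs bosons are heavier than $(1.25,3)\TeV$. It also satisfies condition 5.

\subsection{The decays $h\to\gamma\gamma$, $h\to VV^*$ and $h\to Z\gamma$}

We bound $E^{(5/12)}$ on $\mathcal D$ and $E^{(s_W^2)}$ on $\mathcal B$, one sector at a time. Table~\ref{t1} collects the results.

\emph{Charginos.} On $\mathcal D$, Eq.~(\ref{M}) gives
\[
\|\cM'\|\le(g_2^2/2+1)^{1/2}\le1.103,\qquad \|[T_3,\cM]\|\le0.552\,v .
\]
The second row and the second column of $\cM$ each have length at least $m_\chi$. Hence $\mu^2\ge m_\chi^2-(g_2^2/2+1)v^2/2$, and so $v^2/v_s^2\le0.1422$.

At $a=5/12$, the $12$, $23$ and $13$ entries of $\cM'$ enter $Y$ with weights $\frac13,-\frac16,\frac1{12}$. Those of $-n_s\cM/v_s$ enter with weights $\frac1{24},-\frac16,-\frac5{24}$. Therefore
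\begin{equation}
\|X\|\le\sqrt{\frac{2g_2^2+1}{9}}\sqrt{1-n_s^2}+\sqrt{\frac{g_2^2}{288}+\frac19}\,\Big|\frac{n_sv}{v_s}\Big|\le0.472 .
\end{equation}
Equations (\ref{X}) and (\ref{RF}) now give the first two rows of the table. We use $\eta\le1.168$ for $\chi^\pm$, and $\eta\le0.909$ and $|\mu_T'|\le0.213$ for $\chi^{\pm\pm}$.

On $\mathcal B$ one has $\|\cM'\|\le0.63$, $\|[T_3,\cM]\|\le0.31v$ and $|\mu_T'|\le0.046$, with $\eta=0.847$ and $0.538$. Here we evaluate the trace directly. Put $b_1=g_2^2v_uv_d/(2M_2\mu)$ and $b_2=\chi_t\chi_dv_uv_d/(\mu\mu_T)$. Up to terms in $v_\Delta$ and $n_{T,\bar T}$, which are below $10^{-4}$,
\begin{equation}
v\Tr(Y\cM^{-1})=\frac{\frac{n_sv}{v_s}\big[(\frac12-s_W^2)b_1+(\frac12-2s_W^2)b_2\big]-(\kappa_t+\kappa_b)\big[(\frac34-s_W^2)b_1+(\frac14-s_W^2)b_2\big]}{1-b_1-b_2}.
\end{equation}
On $\mathcal B$, $b_1=1.06\times10^{-3}$ and $b_2=2.48\times10^{-3}$. For $n_s=0$ the triplet couplings enter the numerator only through the small factor $\frac14-s_W^2=0.019$.

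\emph{Charged Higgs bosons.} We insert $B^0_{ij}\le1/(12m_im_j)$ from Appendix~\ref{appA} in Eq.~(\ref{CS}) and use the Cauchy--Schwarz inequality. The resulting sum
\[
\sum_{ij}\frac{|G_{ij}|^2}{m_i^2m_j^2}=\Tr(\cS^{-1}G\,\cS^{-1}G)
\]
can only grow when $\cS$ is replaced by its diagonal lower bound $\mathrm{diag}(\bar m_b^2)$. The contribution to $C^{(a)}$ is therefore at most
\begin{equation}
\frac{|Q|v\|\cS'\|}{12}\Bigg[(1+\epsilon)\Big(\sum_b\frac{(T_{3,b}-aQ)^2}{\bar m_b^4}\Big)^{1/2}+\epsilon\,\xi|Q|\Big(\sum_b\frac1{\bar m_b^4}\Big)^{1/2}\Bigg].
\end{equation}
For $H^\pm$ and $H^{\pm\pm}$, Appendix~\ref{appB} gives $\|\cS'\|\le6.2L$ and $1.45L$ on $\mathcal D$. On $\mathcal B$ it gives $3.3\TeV$ and $0.53\TeV$.

\emph{Sfermions.} For both values of $a$, the diagonal entries $g_{L,R}$ of $G_a$ satisfy $|g_L|+|g_R|=\frac12$ and $|g_L+g_R|\le0.35$. The $F$ and $D$ terms give
\[
v|\cS'_{LL}|,\ v|\cS'_{RR}|\le2|\kappa_f|m_f^2+m_Z^2\le0.075\TeV^2 .
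\]
Since $\sum_fN_c|Q_f|=12$, the trace in Eq.~(\ref{LS}) contributes at most
\begin{equation}
\sum_fN_c|Q_f|\Big[\frac{2|\kappa_f|m_f^2+m_Z^2}{24m^2}+\frac{0.35X_f^2}{12m^4}\Big]\le0.0039,\qquad m=1.9\TeV .
\end{equation}
We have $v\|\cS'\|\le\sqrt2(X_f+0.075\TeV^2)$, $\|[T_3,\cS]\|\le X_f/\sqrt2$ and $\eta\le0.62$. Equation (\ref{RS}) then adds less than $0.0005$.

\emph{Mixed $W$--$H^\pm$ loops.} The first bracket in Eq.~(\ref{CWH}) equals $-2.4$. For the second, put $\hat m^2=m_j^2-m_h^2$, so that $D_{Wj}\ge xm_W^2+(1-x)\hat m^2$. Then
\[
B_{Wj}\le\frac1{4\hat m^2},\qquad A_{Wj}\le\frac{\ln(\hat m^2/m_W^2)}{\hat m^2-m_W^2},
\]
and the bracket is at most $0.64$ in modulus for $m_j\ge1\TeV$. Equation (\ref{tz}) gives $|C^{WH}|\le1.2s_H^2+0.46\,s_H\sin\theta$.

\emph{SM fermions.} By Eq.~(\ref{SM}), $\kappa_t-\kappa_W$ enters with coefficient $-0.035$ at $a=5/12$ and $0.135$ at $a=s_W^2$. The coefficient of $\kappa_b-\kappa_W$ is $0.002$ in modulus. On $\mathcal B$, $\sin\theta\le0.08$ implies $|\kappa_t-\kappa_W|\le0.011$ and $|\kappa_b-\kappa_W|\le0.65$.

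\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
Source & $\mathcal D$, $\ a=5/12$ & $\mathcal B$, $\ a=s_W^2$\\
\hline
Charginos, $\frac{2v}3\Tr(Y\cM^{-1})$ & $0.0165\,(0.8\TeV/m_\chi)^2$ & $0.0012$\\
Charginos, $R_F$ & $0.0110\,(0.8\TeV/m_\chi)^2$ & $0.0030$\\
$H^\pm$ & $0.0218\TeV/L$ & $0.0120$\\
$H^{\pm\pm}$ & $0.0036\TeV/L$ & $0.0019$\\
Sfermions & $0.0044$ & $0.0044$\\
$W$--$H^\pm$ & $0.0018$ & $0.0006$\\
SM fermions & $0.0042$ & $0.0028$\\
\hline
\end{tabular}
\caption{Upper bounds on the contributions to $|E^{(a)}|$.}\label{t1}
\end{table}

We add the entries linearly and use $\kappa_W\ge0.95$ from Eq.~(\ref{kap}). At every point of $\mathcal D$,
\begin{equation}
\boxed{\ |\Delta|\le0.0121\Big(\frac{0.8\TeV}{m_\chi}\Big)^2+0.0112\,\frac{1\TeV}{L}+0.0046\ } . \label{Delta}
\end{equation}
In particular, $|\Delta|<0.028$ for $m_\chi\ge0.8\TeV$.

It remains to check the signs assumed in Eq.~(\ref{SR}). Only diagonal couplings enter $C_{\gamma\gamma}$. The norms above bound the chargino loops by $0.93$, the scalar loops by $0.35$, and the terms in $\kappa_f-\kappa_W$ by $0.1$. Their sum is less than $\kappa_W|C^{\rm SM}_{\gamma\gamma}|\ge3.1$, so $C_{\gamma\gamma}$ has its SM sign. By Eq.~(\ref{E}), so does $C_{\gamma Z}$.

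On $\mathcal B$ the singlet term in Eq.~(\ref{E}) is $0.123\,n_s$. With Table~\ref{t1} this gives
\begin{equation}
|C_{\gamma Z}-\kappa_WC^{\rm SM}_{\gamma Z}|\le0.036,\qquad \Big|\frac{\mu_{Z\gamma}}{\mu_{WW}}-1\Big|\le0.031 . \label{B}
\end{equation}
The chargino traces alone, with $n_s\simeq-0.066$, shift $C_{\gamma Z}$ by $-0.009$. This corresponds to $\mu_{Z\gamma}/\mu_{WW}\simeq1.007$.

\subsection{The processes $h\to MZ$}

Equations (\ref{SR}), (\ref{MZ}) and (\ref{Delta}) predict all five rates from $\mu_{\gamma\gamma}$ and $\mu_{WW}$. As an example, take any point of $\mathcal D$ with $m_\chi\ge0.8\TeV$ and $0.9\le\mu_{\gamma\gamma}/\mu_{WW}\le1.1$. Including the difference between $\kappa_Z$ and $\kappa_W$ from Eq.~(\ref{kap}), we find $|z-1|\le0.047$. On $\mathcal B$, Eq.~(\ref{B}) gives $|z-1|\le0.017$ without any input from $\gamma\gamma$. The resulting ranges are in Table~\ref{t2}.

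\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M$ & $c_0$ & $c_1$ & $c_2$ & $\mu_{MZ}/\mu_{ZZ}$ on $\mathcal D$ & $|\mu_{MZ}/\mu_{ZZ}-1|$ on $\mathcal B$\\
\hline
$\rho$ & $0.255$ & $-0.036$ & $0.781$ & $0.92$--$1.08$ & $\le0.027$\\
$\omega$ & $0.098$ & $0.024$ & $0.878$ & $0.91$--$1.09$ & $\le0.031$\\
$\phi$ & $0.733$ & $-0.052$ & $0.319$ & $0.97$--$1.03$ & $\le0.011$\\
$J/\psi$ & $0.711$ & $-0.197$ & $0.486$ & $0.96$--$1.04$ & $\le0.014$\\
$\Upsilon$ & $1.071$ & $-0.076$ & $0.005$ & $0.99$--$1.01$ & $\le0.013$\\
\hline
\end{tabular}
\caption{Coefficients of Eq.~(\ref{MZ}), rounded so that they sum to one, and the resulting bounds. The column for $\mathcal D$ assumes $m_\chi\ge0.8$ TeV and $0.9\le\mu_{\gamma\gamma}/\mu_{WW}\le1.1$. Hadronic inputs are at their central values.}\label{t2}
\end{table}

On $\mathcal B$, Ref.~\cite{Hu} reports $\mu_{\rho Z}=1.19$--$1.237$ and $\mu_{\Upsilon Z}=1.105$--$1.142$. At the point where $\mu_{\rho Z}$ is largest, their ratio must be at least $1.237/1.142=1.083$. Table~\ref{t2} instead gives
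\begin{equation}
\mu_{\rho Z}/\mu_{\Upsilon Z}\le1.027/0.987<1.041 .
\end{equation}
The reported excess of the light mesons over $\Upsilon$ is thus incompatible with the complete one-loop amplitude. We have not traced it to a particular step in the numerical work of Ref.~\cite{Hu}. Our bounds still allow an enhancement common to all channels, through the production rate or the total width, but it must appear in $h\to ZZ^*$ as well.

\section{Conclusion}

We have given the complete one-loop $h\gamma Z$ vertex of the TNMSSM and proved a low-energy theorem that includes the off-diagonal couplings. The theorem applies to any model with heavy charged scalars or vector-like fermions.

In the TNMSSM one singlet gives mass to both the higgsinos and the triplinos. The leading chargino effect therefore cancels in $C_{\gamma Z}-(\frac5{12}-s_W^2)C_{\gamma\gamma}$. This yields the sum rule (\ref{SR}) with the error bound (\ref{Delta}), and it ties the five $h\to MZ$ rates to channels that are already measured. A violation of the sum rule, beyond higher-order corrections, would exclude the whole region $\mathcal D$. On the benchmark $\mathcal B$ of Ref.~\cite{Hu}, every $\mu_{MZ}$ lies within $3.1\%$ of $\mu_{ZZ}$.

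The TNMSSM bounds assume real parameters. They do not include two-loop corrections to $h\gamma Z$ and $h\gamma\gamma$, or loop corrections to $hWW$ and $hZZ$. They add worst cases linearly, and we do not claim that they are attained.

\appendix
\section{Form factors}\label{appA}

\emph{Momentum dependence.} Since $D^0_{ij}\ge m^2$, we have $D^0_{ij}/(1+\epsilon)\le D_{ij}\le D^0_{ij}$. Hence
\[
B^0_{ij}\le B_{ij}\le(1+\epsilon)B^0_{ij},\qquad B^0_{ij}\le\frac1{12m^2}.
\]
Using $|x-2x(1-x)u|\le x$ and $xm_i^2\le D^0_{ij}$, we also get
\begin{equation}
m_i|K_{ij}-K^0_{ij}|\le\frac{(1+\epsilon)m_h^2}{m^3}\int_0^1\!x^{3/2}(1-x)\,dx=\frac{16\,\epsilon}{35\,m}.
\end{equation}
These estimates also hold for $m_Z=0$.

\emph{The basic integral.} For $P,P_1>0$ let
\begin{equation}
J(P,P_1)=\int_0^1\!\frac{x(1-x)\,dx}{xP+(1-x)P_1}=\frac12\int_0^\infty\!\frac{t^2\,dt}{(t+P)^2(t+P_1)^2}.
\end{equation}
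The second form and the Cauchy--Schwarz inequality give $J\le1/(6\sqrt{PP_1})$. Since $B^0_{ij}=J(m_i^2,m_j^2)/2$, it follows that $B^0_{ij}\le1/(12m_im_j)$. Expanding the first form around $x=\frac12$, with $\delta=|P-P_1|/(P+P_1)$, gives
\begin{equation}
J=\frac{1+\delta^2\varsigma}{3(P+P_1)},\qquad
0<\varsigma=\sum_{l\ge1}\frac{3\,\delta^{2l-2}}{(2l+1)(2l+3)}\le\frac15+\frac{3\delta^2}{10}. \label{J}
\end{equation}
The last step holds because the coefficients sum to $\frac12$.

\emph{Fermions.} Let $D=xp^2+(1-x)q^2$ and $J=J(p^2,q^2)$. Then $p^2\int x^2dx/D+q^2J=\frac12$, and similarly with $p\leftrightarrow q$, $x\leftrightarrow1-x$. Equations (\ref{kF}) and (\ref{split}) give
\begin{equation}
(p-q)\,r=\frac{p+q}{pq}\Big[\frac16-(p^2-pq+q^2)J\Big].
\end{equation}
By antisymmetry we may take $\varrho=p/q\in[-1,1]$. With $y=2\varrho/(1+\varrho^2)$, Eq.~(\ref{J}) turns this into
\begin{equation}
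p^2r=\frac{\varrho\,\delta}{6}\big[1+(2-y)(1+y)\varsigma\big],\qquad \varrho^2=\frac{1-\delta}{1+\delta}. \label{rho}
\end{equation}
Here $0\le(2-y)(1+y)\le\frac94$. The maximum of $|\varrho|\delta$ is at $\delta^2+\delta=1$ and is below $0.301$. The maximum of $|\varrho|\delta^3$ is at $3\delta^2+\delta=3$ and is below $0.175$. Therefore
\[
m^2|r|\le\tfrac16(1.45\times0.301+0.675\times0.175)<\tfrac1{10}.
\]

\emph{Scalars.} Now $m^2\le p\le q$ are squared masses and $k=J(p,q)/2$. The bounds on $J$ give $1/[6(p+q)]\le k\le(p+q)/(24pq)$. The upper limit equals $[f(p)+f(q)]/2$, so
\begin{equation}
|r|\le\frac{q-p}{24pq(p+q)}\le\frac{3-2\sqrt2}{24p^2}<\frac1{139m^4}.
\end{equation}

\section{The masses of the Higgs bosons and charginos}\label{appB}

Put $F=\kappa v_s^2-\lambda v_uv_d-\Lambda_Tv_Tv_{\bar T}$ and $D=(v_u^2-v_d^2+2v_T^2-2v_{\bar T}^2)/4$. The $F$ terms, $D$ terms and soft terms give the symmetric matrix of the singly charged scalars (compare Ref.~\cite{Hu}):
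\begin{align}
\cS_{uu}&=m_{H_u}^2+\mu^2+(\chi_t^2+\lambda_t+\tfrac14g_2^2)v_u^2+\tfrac12(g_1^2-g_2^2)D,\nonumber\\
\cS_{dd}&=m_{H_d}^2+\mu^2+(\chi_d^2+\tfrac14g_2^2)v_d^2-\tfrac12(g_1^2-g_2^2)D,\nonumber\\
\cS_{TT}&=m_T^2+\mu_T^2+\chi_d^2v_d^2+\tfrac12g_2^2v_T^2+g_1^2D,\nonumber\\
\cS_{\bar T\bar T}&=m_{\bar T}^2+\mu_T^2+\chi_t^2v_u^2+\tfrac12g_2^2v_{\bar T}^2-g_1^2D,\nonumber\\
\cS_{ud}&=\tfrac12\lambda F+T_\lambda v_s/\sqrt2+\tfrac14g_2^2v_uv_d,\nonumber\\
\cS_{T\bar T}&=\tfrac12\Lambda_TF+T_{\Lambda_T}v_s/\sqrt2+\tfrac12g_2^2v_Tv_{\bar T},\nonumber\\
\cS_{uT}&=-\mu\chi_dv_d-\mu_T\chi_tv_u+g_2^2v_uv_T/\sqrt8,\nonumber\\
\cS_{d\bar T}&=-\mu\chi_tv_u-\mu_T\chi_dv_d+g_2^2v_dv_{\bar T}/\sqrt8,\nonumber\\
\cS_{u\bar T}&=\mu\chi_tv_d-T_{\chi_t}v_u+\sqrt2(\tfrac14g_2^2-\chi_t^2)v_uv_{\bar T},\nonumber\\
\cS_{dT}&=\mu\chi_dv_u-T_{\chi_d}v_d+\sqrt2(\tfrac14g_2^2-\chi_d^2)v_dv_T .
\end{align}
The doubly charged matrix has diagonal entries $m^2_{T,\bar T}+\mu_T^2\pm(g_1^2-g_2^2)D$ and off-diagonal entry $-\frac12\Lambda_TF-T_{\Lambda_T}v_s/\sqrt2$.

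\emph{Norms.} We split $\cS'$ into three parts.
\begin{enumerate}
\item The $v_s$ derivative of the doublet and triplet blocks has four entries bounded by $1.5L|n_s|$ and four by $2.561L|n_s|$. Its norm is at most $5.94L|n_s|$.
\item The terms $(\mu,\mu_T,T_\chi)\times n_{u,d}$ lie in the off-diagonal blocks. Since $|\mu|,|\mu_T|\le1.5L/\sqrt2$, their squared norm is at most $2(2.25+2.25+2.561^2)L^2<(4.71L)^2$. On $\mathcal B$, where $|n_d|\le0.205$, the norm is at most $2.05\TeV$.
\item The rest is linear in the electroweak expectation values. We bound each entry by the length of its gradient. The five successive pairs of entries above, with their transposes, contribute at most $6$, $4.01$, $1$, $4.05$ and $5$ times $v^2$ to the squared norm. The norm is thus below $\sqrt{21}\,v<1.13\TeV$.
\end{enumerate}
The first two parts are orthogonal, and projecting out the Goldstone boson cannot increase the norm. Hence $\|\cS'\|\le6.2L$ on $\mathcal D$ and $\|\cS'\|\le3.3\TeV$ on $\mathcal B$, which satisfies conditions 1 and 2 with $L=1\TeV$. For $H^{\pm\pm}$ the same steps give $\|\cS'\|\le4.2L|n_s|+0.19\TeV$.

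\emph{The benchmark.} Here $v_s=1.489\TeV$ and $\mu_T=0.842\TeV$. The symmetric part of $\cM-0.8\TeV$ has diagonal $(700,200,42)\GeV$, and its $12$, $23$ and $13$ entries are $(63,-60,1)\GeV$. It is positive definite, so $m_\chi\ge0.8\TeV$.

The tadpole conditions imply $\cS w=0$, which fixes the diagonal of $\cS$. In TeV$^2$,
\[
\cS_{dd}=1.68,\quad \cS_{TT}\ge10.7,\quad \cS_{\bar T\bar T}\simeq217,\quad \cS_{T\bar T}=2.38,\quad |\cS_{dT}|\le0.21,\quad |\cS_{d\bar T}|\le0.12 .
\]
The charged Higgs bosons are therefore heavier than $(1.25,3)\TeV$.

We evaluate the neutral mixing perturbatively from the CP-even mass matrix of Ref.~\cite{Hu}. To first order in $v/v_s$,
\begin{equation}
n_s\simeq-\frac{v\,[\lambda^2v_s-\sin2\beta\,(\lambda\kappa v_s+T_\lambda/\sqrt2)]}{2\kappa^2v_s^2+T_\kappa v_s/\sqrt2}=-\frac{0.284}{4.33}=-0.066,
\end{equation}
and $n_{T,\bar T}\simeq2v_{T,\bar T}/v\le0.017$. The admixture of the heavy doublet is of second order and is below $0.02$. Thus $\sin\theta\simeq0.07$. We use $\sin\theta\le0.08$, which leaves room for the higher-order terms.

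\section{The one-loop vertices}\label{appC}

General expressions for such loops can be found in Refs.~\cite{DDHK,DHL,Azatov,Hue}. Here we derive the form used in the text.

\emph{Fermions and scalars.} Let the photon have momentum $k$ and index $\mu$, and the $Z$ have momentum $q$ and index $\nu$. Gauge invariance determines the amplitude from its $k^\nu q^\mu$ and Levi-Civita terms, so we drop $g^{\mu\nu}$, $k^\mu$ and $q^\nu$.

If the photon is attached to line $i$, the propagators carry $\ell+k$, $\ell$ and $\ell-q$. We give them the Feynman parameters $xu$, $x(1-u)$ and $1-x$. This produces the measure $x\,dx\,du/D_{ij}$ and the shift $\ell\to-xuk+(1-x)q$. For the Higgs vertex $\cM'_{ij}P_L$, the Dirac trace becomes
\begin{equation}
-\cM'_{ij}\Big\{m_iG^L_{ji}\big[x\,\mathcal T+4x(1-x)u\,k^\nu q^\mu\big]+m_jG^R_{ji}\big[(1-x)\mathcal T+4x(1-x)u\,k^\nu q^\mu\big]\Big\}.
\end{equation}
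Here $\mathcal T=q_\alpha k_\beta\Tr(P_L\gamma^\alpha\gamma^\nu\gamma^\mu\gamma^\beta)$ equals $-2k^\nu q^\mu$ plus a Levi-Civita term.

With the photon on line $j$ the numerator is the same, and the measure is $(1-x)\,dx\,du/D_{ij}$. The $P_R$ vertex gives the conjugate couplings and the opposite Levi-Civita term. For scalars the numerator is $(2\ell+k)^\mu(2\ell-q)^\nu\to-4x(1-x)u\,k^\nu q^\mu$.

This proves Eqs.~(\ref{CF}) and (\ref{CS}) up to mass-independent factors. These are fixed by the known results for one heavy particle \cite{KS}, which are $\frac23N_cQG\,vm'/m$ for a fermion and $\frac1{12}N_cQG\,v(m^2)'/m^2$ for a scalar.

\emph{The $W$ sector.} We use the background-field Feynman gauge \cite{BFM}. In this gauge the $\gamma Z$ self-energy vanishes at $k^2=0$, so reducible graphs do not contribute. The Euclidean operator acting on the $W_\mu$ and the four singly charged scalars is
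\begin{equation}
\begin{pmatrix}(-D^2+m_W^2)\delta_{\mu\nu}+2i(eF_{\mu\nu}+g_Zc_W^2Z_{\mu\nu})&\ -2i(D_\mu w)^\dagger\\ 2iD_\nu w&\ -D^2+\cS+ww^\dagger\end{pmatrix}.
\end{equation}
Here $D_\mu$ is the background covariant derivative, $g_Z=e/(s_Wc_W)$, and
\[
D_\mu w=w'\partial_\mu h-ig_ZZ_\mu(T_3-1)w .
\]
The ghosts subtract two complex scalars of mass $m_W$. Expanding the trace of the logarithm gives four terms.
\begin{enumerate}
\item The minimal couplings of the $W$ and the ghosts give $4\kappa_Wc_W^2m_W^2B_{WW}$, by Eq.~(\ref{CS}).
\item Two field-strength insertions give $-8\kappa_Wc_W^2m_W^2A_{WW}$.
\item The scalar block gives Eq.~(\ref{CS}) with $\cS\to\cS+ww^\dagger$, summed over $i,j=0,\dots,3$ with $m_0=m_W$.
\item With two off-diagonal insertions, the minimal photon couplings on the two lines cancel, because their weights are $\pm2x(1-x)/D_{Wj}$. The insertion of $F_{\mu\nu}$ on the $W$ line remains. After integrating $F_{\mu\nu}\partial_\mu h\,Z_\nu$ by parts, it gives
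\[
-4v\sum_{j=0}^3(e_j^Tw')\,\big[e_j^T(T_3-1)w\big]\,A_{Wj}.
\]
\end{enumerate}

Gauge invariance of the potential $V$ implies that $\cS w$ equals $w$ with each $v_b$ replaced by $\partial V/\partial v_b$. Differentiating along $n$ gives $\cS'w+\cS w'=m_h^2w'$. Hence
\begin{equation}
v(\cS+ww^\dagger)'_{00}=(m_h^2+2m_W^2)\kappa_W,\qquad v(\cS+ww^\dagger)'_{j0}=(m_h^2+m_W^2-m_j^2)\zeta_j .
\end{equation}
Also $G_{00}=c_W^2-\frac12+t_0$ and $G_{j0}=t_j$. The four terms therefore sum to $\kappa_WC_W+C^S+C^{WH}$, with
\begin{equation}
C_W=(2-8c_W^2)m_W^2A_{WW}+\big[(6c_W^2-1)m_W^2+(c_W^2-\tfrac12)m_h^2\big]B_{WW}.
\end{equation}
As a check, this is the known SM expression \cite{Djouadi}, whose functions are $I_1=2m_W^2B_{WW}$ and $I_2=m_W^2A_{WW}$. With $I_1=0.293$ and $I_2=0.760$ it gives $C_W=-2.53$, in agreement with Ref.~\cite{AKN}.

\end{document}
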